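\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\sev}{\leftrightsquigarrow}
\newcommand{\TAR}{\mathsf{TAR}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\CSR}{\textsc{CSR}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Reconfiguration of Colorable Sets in Interval, Split, and Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Colorable Set Reconfiguration} asks whether one vertex set can be changed into another by local moves so that every intermediate set induces a $c$-colorable graph.
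Ito and Otachi solved the problem on interval graphs under token addition/removal and token jumping, and left token sliding open for $c\ge2$.
We characterize reachability under token sliding on interval graphs for all $c$.
The characterization gives a polynomial-time algorithm even when $c$ is part of the input, and it shows that a sequence of polynomial length exists whenever any sequence does.
We also answer two further questions of theirs.
On chordal graphs, the problem is PSPACE-complete under all three rules for every fixed $c\ge2$.
On split graphs, the shortest variant under addition/removal or jumping is polynomial-time solvable for every fixed $c$.
In particular, \textsc{Feedback Vertex Set Reconfiguration} is PSPACE-complete on chordal graphs, and polynomial-time solvable under token sliding on interval graphs.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether two feasible solutions are linked by a chain of small changes that preserve feasibility (see \cite{Heuvel,Nishimura}).
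A central example is \textsc{Independent Set Reconfiguration}, which has been studied under token sliding ($\TS$)~\cite{HD}, token addition and removal ($\TAR$)~\cite{IDH}, and token jumping ($\TJ$)~\cite{KMM}.
Under $\TAR$ and $\TJ$ it is easy on all chordal graphs~\cite{KMM}.
Under $\TS$ it is PSPACE-complete on split graphs~\cite{BKL}, while Bonamy and Bousquet~\cite{BB} solved it in polynomial time on interval graphs.
Bria\'nski, Felsner, Hodor, and Micek~\cite{BFHM} later proved a polynomial bound on the length of the sequences in interval graphs.

Ito and Otachi~\cite{IO} replaced independent sets by \emph{$c$-colorable sets}, that is, sets inducing a $c$-colorable subgraph.
Their main algorithm finds shortest sequences in interval graphs under $\TAR$ and $\TJ$.
They asked for the complexity of the following cases:
\begin{enumerate}
\item $\TS$ on interval graphs for $c\ge2$;
\item $\TAR$ on chordal graphs for fixed $c\ge2$, and especially for $c=2$;
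\item the shortest variant on split graphs for fixed $c$;
\item $\TS$ on split graphs.
\end{enumerate}
Belmonte, Kim, Lampis, Mitsou, Otachi, and Sikora~\cite{BKL} settled the fourth case, and proved PSPACE-completeness under $\TS$ on chordal graphs for every fixed $c$.
The journal version of their paper also treats $\TJ$.
It gives a polynomial-time algorithm for strongly chordal graphs, and PSPACE-completeness on chordal graphs for \emph{some} constant $c$.

\subsection*{Our contribution}
We settle the first three cases; see Table~\ref{tbl}.

Our main result is that the problem under $\TS$ is polynomial-time solvable on interval graphs for arbitrary $c$, and that reachable sets are at polynomial distance (Theorem~\ref{thm:main}).
To our knowledge, this was open for every $c\ge2$.
The algorithm assigns to each set two integer functions that limit how far its tokens can travel.
Two sets turn out to be reachable from each other exactly when their functions coincide (Theorem~\ref{thm:char}).

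For chordal graphs, we prove PSPACE-completeness for \emph{every} fixed $c\ge2$, even at bounded bandwidth (Theorem~\ref{thm:hard}).
Under $\TAR$ and $\TJ$ this is the whole range of hardness unless $\mathrm{P}=\mathrm{PSPACE}$, since $c=1$ is easy.
For split graphs, we compute distances under $\TAR$ and $\TJ$ in polynomial time for fixed $c$ (Theorem~\ref{thm:split}).

\begin{table}[ht]
\centering\small
\caption{Complexity of \textsc{Colorable Set Reconfiguration}. Entries in bold are proved here.}
\label{tbl}
\begin{tabular}{c|c|c|c|c}
&\multicolumn{2}{c|}{$\TAR/\TJ$}&\multicolumn{2}{c}{$\TS$}\\
&each fixed $c\ge2$&arbitrary $c$&each fixed $c\ge2$&arbitrary $c$\\\hline
chordal&\textbf{PSPACE-c}&PSPACE-c \cite{IO}&PSPACE-c \cite{BKL}&PSPACE-c \cite{IO}\\
split&P \cite{IO}, \textbf{also shortest}&PSPACE-c \cite{IO}&P \cite{BKL}&PSPACE-c \cite{IO}\\
interval&P \cite{IO}&P \cite{IO}&\textbf{P}&\textbf{P}
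\end{tabular}
\end{table}

As observed in~\cite{IO}, the feedback vertex sets of a chordal graph are the complements of its $2$-colorable sets.
Hence \textsc{Feedback Vertex Set Reconfiguration} is PSPACE-complete on chordal graphs under all three rules, and is polynomial-time solvable on interval graphs under $\TS$.

\section{Preliminaries}

We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$.
When $c$ is understood, we say \emph{colorable} for $c$-colorable.

\subsection{Reconfiguration of colorable sets}
A move between two colorable sets is one of the following:
\begin{itemize}
\item $\TAR(k)$: add or delete one vertex, where both sets have size at least $k$;
\item $\TJ$: replace a member $u$ by a nonmember $v$;
\item $\TS$: do the same with $u$ and $v$ adjacent. We call this move a \emph{slide}.
\end{itemize}
We write $S\sev S'$ if a sequence of moves leads from $S$ to $S'$, and call the least number of moves their \emph{distance}.
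The problems $\CSR_{\TAR}$, $\CSR_{\TJ}$, and $\CSR_{\TS}$ ask whether $S\sev S'$.
All three belong to PSPACE.

\begin{proposition}[\cite{IO}, following \cite{KMM}]\label{prop:tj}
For colorable sets of size $k+1$, the distance under $\TAR(k)$ is twice the distance under $\TJ$, and one is infinite if and only if the other is.
\end{proposition}

\subsection{Graph classes}
A graph is \emph{chordal} if all its induced cycles are triangles.
It is a \emph{split graph} if its vertices can be partitioned into a clique and an independent set.
It is an \emph{interval graph} if it is the intersection graph of intervals on a line.
Split graphs and interval graphs are chordal, and chordal graphs are perfect~\cite{Golumbic}.
So in all these graphs a set is colorable exactly when it contains no clique of size $c+1$.

\section{PSPACE-hardness on chordal graphs for fixed $c\ge2$}

\begin{theorem}\label{thm:hard}
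For every fixed $c\ge2$, the problems $\CSR_{\TAR}$, $\CSR_{\TJ}$, and $\CSR_{\TS}$ are PSPACE-complete on chordal graphs of bandwidth $O(c)$.
\end{theorem}

For a digraph $H$, an \emph{$H$-word} is a word over $V(H)$ in which every two consecutive letters form an arc.

\begin{proposition}[Wrochna~\cite{Wrochna}]
There is a digraph $H$ for which the following problem is PSPACE-complete: given two $H$-words of equal length, decide whether one can be changed into the other, one letter at a time, through $H$-words.
\end{proposition}

We encode forbidden pairs by pendant cliques, a device also used in~\cite{BKL}.
The additional observation is that two consecutive layers hold only two tokens.
So for $c\ge2$ they can be completed into a clique at no cost.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let the words have length $h\ge2$.
Put $D_i=\{i\}\times V(H)$ for $1\le i\le h$, and make each $D_i\cup D_{i+1}$ a clique.
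A \emph{guard} of a clique $K$ is a new clique of $c-1$ vertices, all adjacent to all of $K$.
Add two guards $Y_i,Y_i'$ of each $D_i$.
Also add one guard of $\{(i,a),(i+1,b)\}$ for each $i<h$ and each pair $(a,b)$ that is not an arc of $H$.
Let $Y$ be the union of all guards, and let $k=h+|Y|$.

The vertices of $Y$ are simplicial, and deleting them leaves an interval graph. Hence the graph is chordal.
Listing the vertices layer by layer shows that its bandwidth is $O(c|V(H)|^2)=O(c)$.

We claim that the colorable sets of size $k$ are exactly the sets $Y\cup\{(i,a_i):1\le i\le h\}$ with $a_1\cdots a_h$ an $H$-word.
Such a set is colorable: it has two vertices in $D_i\cup D_{i+1}$, and at most $c$ in the union of a guard and the clique it guards.

Conversely, the cliques $D_i\cup Y_i$ and the remaining guards partition the vertices.
So a colorable set $S$ has size at most $k$.
If $|S|=k$, then $S$ has exactly $c$ vertices in each $D_i\cup Y_i$ and contains all remaining guards.
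The guard $Y_i'$ forces $|S\cap D_i|\le1$, so $|S\cap D_i|=1$ and $Y_i\subseteq S$.
The guards of the non-arcs force the chosen letters to form an $H$-word.

Two such sets differ by a $\TJ$ move exactly when their words differ in one letter, and that move is a slide within some $D_i$.
This proves hardness under $\TJ$ and $\TS$.
Proposition~\ref{prop:tj} gives it under $\TAR(k-1)$.
\end{proof}

\section{Token sliding in interval graphs}

In this section the rule is always $\TS$.

\begin{theorem}\label{thm:main}
$\CSR_{\TS}$ on interval graphs can be solved in polynomial time, with $c$ as part of the input.
If $S\sev S'$, then their distance is bounded by a polynomial in the number of vertices that does not depend on $c$.
\end{theorem}

We identify the vertices with intervals $v=[l_v,r_v]$ whose endpoints are distinct integers in $[1,n]$, where $n=2|V|$.
A \emph{point} is an integer in $[1,n]$, and a \emph{cut} is a half-integer in $[\frac12,n+\frac12]$.
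An interval \emph{covers} a cut if it contains it.
Let $V_x$ be the family of intervals lying right of the cut $x$.

For $X\subseteq V$, the \emph{load} of a point is the number of members of $X$ containing it.
Thus $X$ is colorable exactly when all loads are at most $c$.
A point of load $c$ is \emph{full}.
For a cut $x$, put
\[
\alpha_X(x)=|\{v\in X:r_v<x\}|,\quad
\beta_X(x)=|\{v\in X:l_v<x\}|,\quad
\gamma_X(x)=|\{v\in X:r_v>x\}|.
\]
We say that $X$ has the \emph{gap} $(x,j)$ if $\alpha_X(x)=\beta_X(x)=j$.
Reflecting the line interchanges $\beta$ and $\gamma$, so every statement below has a \emph{mirror image}, which we use freely.

Fix the number $k$ of tokens.
A pair of \emph{bounds} $(f,g)$ consists of a nondecreasing function $f$ and a nonincreasing function $g$ from the cuts to $\{0,\dots,k\}$.
Its \emph{region} is
\[
Q(f,g)=\{X:\ X\text{ is colorable},\ |X|=k,\ \beta_X\le f,\ \gamma_X\le g\}.
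\]
The pair is \emph{closed} if no slide leads out of its region.

\begin{theorem}\label{thm:char}
For each colorable $k$-set $S$, there is a pointwise least closed pair $(f_S,g_S)$ whose region contains $S$.
Two colorable $k$-sets satisfy $S\sev S'$ if and only if $(f_S,g_S)=(f_{S'},g_{S'})$.
\end{theorem}

The region of $(f_S,g_S)$ may contain sets that are unreachable from $S$.
We show that its rightmost member is reachable, by enlarging the bounds one slide at a time.
The use of extreme sets comes from the case $c=1$~\cite{BB,BFHM}.
There, pushing a token to the left never obstructs the tokens on its right.
For $c\ge2$ it can, because it may create a full point inside a long interval that those tokens need.
We therefore keep a \emph{window} free of full points and move this window across the line.

Sections~\ref{ss:ex} and~\ref{ss:br} provide the tools, and Section~\ref{ss:win} moves the window.
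Section~\ref{ss:grow} proves Theorem~\ref{thm:char}, and Section~\ref{ss:alg} completes the proof of Theorem~\ref{thm:main}.

\subsection{Exchanges and greedy sets}\label{ss:ex}

Our basic operation is a variant of the exchange used in~\cite{IO}.
The \emph{first difference} of distinct sets $X,Y$ is the interval $w\in X\triangle Y$ with the least right end.
Suppose that $w\in Y$ and that some member of $X$ ends after $w$.
Among these members, let $u$ have the least left end.
We call $X'=X-u+w$ the \emph{step of $X$ toward $Y$}.
The first difference of $X'$ and $Y$, if any, ends after $w$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item[(a)] Each load in $X'$ is at most the larger of the loads in $X$ and $Y$, and no load right of $r_w$ increases.
Moreover, $\beta_{X'}\le\max(\beta_X,\beta_Y)$ and $\gamma_{X'}\le\gamma_X$.
\item[(b)] If $u\cap w=\emptyset$, then for some $j$ and all cuts $x$ between $r_w$ and $l_u$, the set $X$ has the gap $(x,j)$ and $X'$ has the gap $(x,j+1)$.
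\item[(c)] If $X\not\subseteq Y$, then $u$ exists.
If in addition $X$ and $Y$ agree on the intervals starting after a point $q$, then $l_u,l_w\le q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $r_w<r_u$, the function $\gamma$ does not increase, and a load or a value of $\beta$ can increase only left of $l_u$.
All members of $X'$ starting before $l_u$ end at or before $r_w$, so they belong to $Y$.
This gives (a) and (b).
For (c), note that every member of $X\setminus Y$ ends after $w$.
\end{proof}

A step between colorable sets is thus either a slide or, in case (b), a \emph{jump over} the cuts between $w$ and $u$.
Two sets of equal size become equal after at most $|V|$ steps, each applied to the set that lacks the first difference.

\begin{lemma}\label{lem:swap}
Two colorable sets of equal size that contain $v$ and agree on all intervals disjoint from $v$ are joined by $O(n)$ slides.
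\end{lemma}
\begin{proof}
Apply steps to the two sets with $v$ omitted.
By Lemma~\ref{lem:step}, the results are colorable together with $v$, and in every step both $u$ and $w$ meet $v$.
If $u$ and $w$ are disjoint, then $w$ can be added without removing $u$.
In that case slide $v$ to $w$, and then $u$ to $v$.
\end{proof}

Given upper bounds on the loads and on $\beta$, the \emph{left-greedy set} is formed by scanning the intervals by increasing right end and keeping each one that violates no bound (compare~\cite{YG}).
If $X$ obeys the same bounds, its first difference with the greedy set belongs to the greedy set.
So steps turn $X$ into the $|X|$ members of the greedy set that end first, and the bounds hold throughout.
In particular, the greedy set has at least as many members left of any cut as $X$ has.
We call this \emph{dominance}.
The \emph{right-greedy set} is the mirror image.

From now on, fix bounds with $Q=Q(f,g)\ne\emptyset$.
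The results of Sections~\ref{ss:ex}--\ref{ss:win} will also be applied to subfamilies of $V$.
Let $L=L(f)$ be the left-greedy colorable set with $\beta\le f$, and let $M=M(g)$ be the right-greedy colorable set with $\gamma\le g$.
Both lie in $Q$ by dominance.

A set is \emph{left-packed at $p$} if it agrees with $L$ on the intervals ending before $p$.
It is \emph{right-packed at $q$} if it agrees with $M$ on the intervals starting after $q$.
Steps toward $L$ make any member of $Q$ left-packed at $p$, without leaving $Q$ or increasing the load of any point $\ge p$.

A \emph{right piece at $(x,j)$} is a colorable set $B\subseteq V_x$ of size $k-j$ such that $\gamma_B\le g$ and $j+\beta_B(z)\le f(z)$ for all cuts $z\ge x$.
A \emph{left piece at $(x,j)$} is the mirror image and has size $j$.
The members of $Q$ with the gap $(x,j)$ are exactly the unions of a left piece and a right piece at $(x,j)$.

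For a cut $x$ and a point $q>x$, let $\rho(x,q)$ be the maximum size of a colorable subset of $V_x$ with $\gamma\le g$ and no full point $\le q$.
For $p<x$, let $\lambda(x,p)$ be the mirror image.

\begin{lemma}\label{lem:piece}
Suppose that $j\le f(x)$, that $\rho(x,q)\ge k-j$, and that some $X\in Q$ has no full point in $(x,q]$.
Then some right piece at $(x,j)$ has no full point $\le q$.
It can be taken right-packed at $q$ if at most $k-j$ members of $M$ start after $q$.
\end{lemma}
\begin{proof}
Form the right-greedy colorable subset of $V_x$ with $\gamma\le g$ and no full point $\le q$.
Let $T$ consist of its $k-j$ members that start last.
By dominance, $T$ has at least $\min(k-j,\,k-\beta_X(z))$ members right of each cut $z\ge x$.
Thus $j+\beta_T(z)\le\max(j,\beta_X(z))\le f(z)$.
The intervals starting after $q$ are scanned first and are treated exactly as for $M$.
\end{proof}

\subsection{Bridges}\label{ss:br}

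A pair $(x,j)$ is a \emph{crossing} if both gaps $(x,j)$ and $(x,j+1)$ occur in $Q$.
A \emph{bridge} for it is a triple $(A,v,B)$ in which $A$ is a left piece at $(x,j)$, $B$ is a right piece at $(x,j+1)$, $v$ covers $x$, and $(A\cup B)+v$ is colorable.
Note that then $A$ and $B$ have no full point in $v$.

To use a bridge, we may first have to clear full points from $v$.
Let $\PP(x,m,q)$ be the family of colorable $(m+1)$-subsets of $V_x$ that satisfy $\gamma\le g$, have no full point $<q$, and are right-packed at $q$.
An interval $v$ covering $x$ is \emph{right-accessible for $(x,m)$} if the following holds:
\begin{quote}
whenever $x<q\le r_v$ and $\rho(x,q)\le m$, every $P\in\PP(x,m,q)$ can be reconfigured, using only intervals of $V_x+v$, into a set that contains $v$ and is right-packed at $r_v$.
\end{quote}
In this situation $q$ is full in $P$, so at most $m$ members of $M$ start after $q$.
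The definition involves only $V_x+v$ and $\min(g,m+1)$; in particular it does not involve $f$.
A bridge $(A,v,B)$ for $(x,j)$ is \emph{accessible} if $v$ is right-accessible for $(x,k-j-1)$ and, in the mirror sense, left-accessible for $(x,j)$.

\begin{lemma}\label{lem:enter}
Let $(A,v,B)$ be an accessible bridge for $(x,j)$, and put $m=k-j-1$.
Suppose that $x<q\le r_v$, $\rho(x,q)\le m$, and $P\in\PP(x,m,q)$.
Then $P\sev B^\circ+v$ within $V_x+v$, for some right piece $B^\circ$ at $(x,j+1)$ that has no full point $\le r_v$ and is right-packed at $r_v$.
\end{lemma}
\begin{proof}
At most $m=|B|$ members of $M$ start after $r_v$.
So mirrored steps toward $M$ turn $B$ into such a piece $B^\circ$.
Now use accessibility and Lemma~\ref{lem:swap}.
\end{proof}

We need two small counting facts before we can produce accessible bridges.

\begin{lemma}\label{lem:count}
Let $\rho(x,q)\le m$, and let $y>x$ be a cut.
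Let $D\subseteq V_y$ and $Z\subseteq V_x$ be colorable sets of sizes $m+1-i$ and $m+1$, both with $\gamma\le g$.
Suppose that $D$ has no full point $<q$, and that the members of $Z$ left of $y$ form a set with no full point.
Then $\alpha_Z(y)\le i$.
\end{lemma}
\begin{proof}
Otherwise, take the $i+1$ members of $Z$ that end first, together with all of $D$ except one member.
Choose the omitted member to contain $q$ if possible.
This $(m+1)$-set has no full point $\le q$.
Its value of $\gamma$ is at most $\max(\gamma_Z(z),|D|)$ at cuts $z<y$, and at most $\gamma_D(z)$ at the other cuts.
As $|D|\le g(y)$, it satisfies $\gamma\le g$, contradicting $\rho(x,q)\le m$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $v$ cover $x$, and let $p\le r_v$.
Suppose that a colorable set $X\subseteq V_x$ has a full point $\le r_v$ but none in $(p,r_v]$.
Suppose also that its members ending before $p$ form a set with no full point.
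Then some member of $X$ can slide to $v$.
\end{lemma}
\begin{proof}
The full point is at most $p$ and lies in a member ending at or after $p$.
Among the members ending at or after $p$, let $t$ have the least left end.
Then $l_t\le p$, so $t$ meets $v$.
Points left of $l_t$ lie only in members ending before $p$, and points of $[l_t,p]$ lie in $t$.
Hence $X-t$ has no full point $\le r_v$.
\end{proof}

\begin{lemma}\label{lem:access}
Let $v$ cover $x$.
If some $m$-set $B_0\subseteq V_x$ is such that $B_0+v$ is colorable and $\gamma_{B_0+v}\le g$, then $v$ is right-accessible for $(x,m)$, and $O(n)$ slides suffice.
\end{lemma}
\begin{proof}
Let $q$ and $P$ be as in the definition.
Let $\D$ be the family of colorable $(m+1)$-subsets of $V_x$ that satisfy $\gamma\le g$, have no full point $<q$, and are right-packed at $r_v$.
It contains $P$.
We show that $\D$ is connected, and then that one of its members can slide a token to $v$.

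By Lemma~\ref{lem:step}, steps between members of $\D$ stay in $\D$.
Suppose that one is a jump over a cut $y$, so that $x<y<r_v$.
Let $C$ be the $i+1$ members left of $y$ after the step, and let $D$ be the $m+1-i$ members right of $y$ before it.
Lemma~\ref{lem:count} excludes $y<q$, so $y>q$.
Deleting a suitable member of $C$ leaves $i$ intervals with no full point $\le q$.
The left-greedy colorable subset of $V_x$ with no full point $\le q$ dominates both this set and $B_0$.
Hence its first $i$ members form a set $C^\circ$ left of $y$ with $\alpha_{C^\circ}\ge\min(i,\alpha_{B_0})$.
For cuts $z<y$ we obtain
\[
\gamma_{C^\circ\cup D}(z)=m+1-\alpha_{C^\circ}(z)\le\max\bigl(|D|,\gamma_{B_0+v}(z)\bigr)\le g(z).
\]
So $C^\circ\cup D$ contradicts $\rho(x,q)\le m$.
Thus every step is a slide, and any two members of $\D$ are joined by $O(n)$ slides.

Let $\B$ be the family of colorable $m$-subsets of $V_x$ that satisfy $\gamma\le g$, have no full point $\le r_v$, and are right-packed at $r_v$.
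Right-packing $B_0$ shows that $\B\neq\emptyset$.
Choose $D\in\D$ and $B\in\B$ whose first difference $w$ ends as late as possible.
If $r_w>r_v$, then Lemma~\ref{lem:one} applies to $D$ with $p=r_v$.

So let $r_w<r_v$.
Then $w\in D$, since otherwise the step of $D$ toward $B$ would improve the choice.
It suffices to show that $B+w\in\D$, because $w$ can then slide to $v$.
This is clear if $B\subseteq D$.
Otherwise, the step $B-u+w$ of $B$ toward $D$ is not in $\B$, by our choice.
By Lemma~\ref{lem:step}, the only possible reason is a full point $y\in w\setminus u$, and then $y<l_u$.
The members of $B+w$ that start before $l_u$ belong to $D$.
So $y$ is full in $D$, which gives $q\le y<l_u$, and $B+w$ has no full point $<q$.
The set $B+w$ is colorable since $r_w<r_v$.
Finally, $\gamma_{B+w}$ equals $\gamma_D$ left of $r_w$ and $\gamma_B$ right of $r_w$.
Hence $B+w\in\D$.
\end{proof}

A \emph{witness} for $(x,j)$ is a set $Z\in Q$ with $\alpha_Z(x)\le j<\beta_Z(x)$.

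\begin{lemma}\label{lem:wit}
A crossing $(x,j)$ has an accessible bridge in each of the following cases.
\begin{enumerate}
\item[(a)] It has a witness $Z$.
\item[(b)] There is a colorable $k$-set $Z$ with $\beta_Z\le f$, $\beta_Z(x)=j+1$, and $\gamma_Z(z)\le g(z)$ for $z\le x$.
Moreover, some $b\in Z$ covers $x$, satisfies $\gamma_{Z-b}\le g$, and is right-accessible for $(x,k-j-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
While $\alpha_Z(x)<j$, take a step toward $L$.
Since $\alpha_L(x)\ge j$, the added interval lies left of $x$.
Since some member covers $x$, the removed interval starts before $x$.
So $\beta_Z(x)$ is unchanged and $\alpha_Z(x)$ rises by at most one.
We eventually reach $\alpha_Z(x)=j$.
In case (a), mirrored steps toward $M$ then lower $\beta_Z(x)$ to $j+1$ without changing $\alpha_Z(x)$.

Now a single member $v$ covers $x$.
Together with the members $A$ on its left and $B$ on its right, it forms a bridge.
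As $\beta_{A+v}\le f$, the mirror image of Lemma~\ref{lem:access} shows that $v$ is left-accessible.
In case (a), and in case (b) with $v\ne b$, we have $\gamma_{B+v}\le g$, so Lemma~\ref{lem:access} shows that $v$ is right-accessible.
In the remaining case this holds by assumption.
\end{proof}

\subsection{Moving a window across the line}\label{ss:win}

For integers $0\le p<q\le n+1$, let $Q_{p,q}$ consist of the members of $Q$ with no full point strictly between $p$ and $q$.
We call $(p,q)$ a \emph{window} if $Q_{p,q}\ne\emptyset$.
A window is \emph{left-maximal} if $p=0$ or $Q_{p-1,q}=\emptyset$.
It is \emph{right-maximal} if $q=n+1$ or $Q_{p,q+1}=\emptyset$, and \emph{maximal} if it is both.
Let $\K_{p,q}$ consist of the members of $Q_{p,q}$ that are left-packed at $p$ and right-packed at $q$.
By Lemma~\ref{lem:step}, steps between members of $\K_{p,q}$ stay in $\K_{p,q}$.

\begin{lemma}\label{lem:exist}
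If $(p,q)$ is a right-maximal window, then some member of $\K_{p,q}$ is left-packed at $p+1$.
If it is left-maximal, then some member is right-packed at $q-1$.
\end{lemma}
\begin{proof}
By symmetry we prove the first statement.
Take a member of $Q_{p,q}$, right-pack it at $q$, and then left-pack it at $p+1$.
It stays in $Q_{p,q}$.
If $q\le n$, then $q$ is full throughout, by right-maximality.
So each interval removed in the second phase starts at or before $q$, and the set stays right-packed.
\end{proof}

\begin{proposition}\label{prop:sweep}
Let $1\le q_0\le n+1$.
Suppose that a crossing $(x,j)$ has an accessible bridge whenever some right piece at $(x,j)$ has no full point $<q_0$.
Then all members of all classes $\K_{p,q}$, where $q\ge q_0$ and $(p,q)$ is a left-maximal or right-maximal window, are reachable from each other.
\end{proposition}

Since $M\in\K_{0,1}$ and $L\in\K_{n,n+1}$, the case $q_0=1$ gives $M\sev L$.

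The rest of this subsection proves the proposition.
Fix one accessible bridge for each crossing in the hypothesis, and consider only windows with $q\ge q_0$.
A \emph{crossing of $\K_{p,q}$} is a pair $(y,j)$ with $p<y<q$ such that both gaps $(y,j)$ and $(y,j+1)$ occur in $\K_{p,q}$.
Each such crossing has a fixed bridge $(A_y,v_y,B_y)$; the index $j$ will be clear from the context.

\begin{claim}\label{cl:avoid}
Let $(y,j)$ be a crossing of $\K_{p,q}$.
If $(p,q)$ is left-maximal then $p\notin v_y$, and if it is right-maximal then $q\notin v_y$.
If $(p,q)$ is maximal, then all members of $\K_{p,q}$ are reachable from each other.
\end{claim}
\begin{proof}
If $p\in v_y$, then $A_y$ has no full point $\ge p$.
Its union with the right piece of a member of $\K_{p,q}$ with the gap $(y,j)$ lies in $Q_{p-1,q}$.
The statement for $q$ is the mirror image.

For a maximal window, join two members of $\K_{p,q}$ by steps.
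In a jump from $u$ to $w$, every cut $y$ jumped over has an interval $v_y$ lying strictly between $p$ and $q$, where no point is full.
The intervals of consecutive cuts intersect, and the extreme ones meet $u$ and $w$.
So the token can slide along them from $u$ to $w$.
\end{proof}

\begin{claim}\label{cl:carry}
Let $P\in\PP(x,k-j-1,q)$ be a right piece at $(x,j)$, and let $u\in P$ have the least left end, with $l_u\le q$.
Let $A$ be a set left of $x$.
Suppose that, for every cut $y$ with $x\le y<l_u$, the pair $(y,j)$ has a fixed bridge, $\rho(y,q)\le k-j-1$, and $A+v_y$ is colorable.
Then $A\cup P\sev(A\cup B)+v_x$ for a right piece $B$ at $(x,j+1)$ such that either
\begin{enumerate}
\item[(i)] $B=P-u$, or
\item[(ii)] for some $q'\ge q$, the set $B$ has no full point $\le q'$ and is right-packed at $q'$.
\end{enumerate}
\end{claim}
\begin{proof}
We have $f(x)\ge j+1$, since $(x,j)$ is a crossing.
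Hence $P-u$ is a right piece at $(x,j+1)$, and so is every right piece at $(y,j+1)$ with $y\ge x$.

If no $v_y$ contains $q$, slide $u$ along the intervals $v_y$ to $v_x$.
Otherwise, take the least $y$ with $q\in v_y$.
Lemma~\ref{lem:enter} leads to $(A\cup B^\circ)+v_y$, where $B^\circ$ satisfies (ii) with $q'=r_{v_y}$.
The intervals $v_z$ with $x\le z<y$ end before $q$, so the token can slide along them to $v_x$.
\end{proof}

\begin{claim}\label{cl:adv}
Let $q\le n$, and let $E,E'\in\K_{p,q}$ agree on the intervals ending before some number $s$.
Suppose that $q$ is not full in $E'$, and that $p\notin v_y$ for all crossings $(y,j)$ of $\K_{p,q}$ with $y>s$.
Then $E$ can reach a member of $\K_{p,q'}$ for some $q'>q$.
\end{claim}
\begin{proof}
We use induction on the sum of the right ends in $E$.
If $q$ is not full in $E$, then $E\in\K_{p,q+1}$.
Otherwise, among all admissible choices of $E'$, take one whose first difference $w$ with $E$ ends as late as possible.

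Suppose that $w\in E$.
By Lemma~\ref{lem:step}(c), the interval removed in the step of $E'$ toward $E$ contains $q$ if $w$ does.
So this step gives a better choice of $E'$.
Therefore $w\in E'$.
Let $E_1=E-u+w$ be the step of $E$ toward $E'$.
If it is a slide, apply induction to $E_1$.

Otherwise, put $x=r_w+\frac12$, and write $E=A\cup P$ at its gap $(x,j)$.
For every cut $y$ jumped over, $(y,j)$ is a crossing of $\K_{p,q}$ with $y>s$.
So $l_{v_y}>p$, and $A+v_y$ is colorable.
Moreover, $\rho(y,q)\le k-j-1$.
Indeed, otherwise Lemma~\ref{lem:piece} gives a right piece $T$ at $(y,j)$ that has no full point $\le q$ and is right-packed at $q$, and $A\cup T$ is a better choice of $E'$.

Apply Claim~\ref{cl:carry}, and then slide $v_x$ to $w$.
In case (i) we reach $E_1$ and use induction.
In case (ii) we reach $(A+w)\cup B\in\K_{p,q'+1}$.
\end{proof}

Let $(p,q)$ be left-maximal but not maximal.
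Lemma~\ref{lem:exist}, applied to $(p,q+1)$, supplies a set $E'$ for Claim~\ref{cl:adv} with $s=p$, and Claim~\ref{cl:avoid} verifies the other hypothesis.
Repeating this, every member of $\K_{p,q}$ reaches the class of the maximal window with left end $p$.
By the mirror argument, every member of the class of a right-maximal window reaches the class of the maximal window with the same right end.
It remains to link consecutive maximal windows.

\begin{claim}\label{cl:corner}
Let $q\le n$ be the right end of a maximal window, and let $p$ be least with $Q_{p,q+1}\neq\emptyset$.
Then the class of that window can reach the class of the maximal window with left end $p$.
\end{claim}
\begin{proof}
We have $1\le p\le q$ and $Q_{p-1,q+1}=\emptyset$.
The window $(p-1,q)$ is right-maximal, and $(p,q+1)$ is left-maximal.
By the preceding discussion, it suffices to join a member of some $\K_{p',q}$ with $p'<p$ to a member of some $\K_{p,q'}$ with $q'>q$.

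Lemma~\ref{lem:exist} gives $E\in\K_{p-1,q}$ left-packed at $p$, and $E'\in\K_{p,q+1}$ right-packed at $q$.
If $p=q$, then $E\in\K_{p,q+1}$ and we are done.
Otherwise $E,E'\in\K_{p,q}$.
If $p\notin v_y$ for all crossings of $\K_{p,q}$, then Claim~\ref{cl:adv} finishes the proof.
So assume that $p\in v_y$ for some crossing.

Every crossing $(y,i)$ of $\K_{p,q}$ satisfies
\begin{equation}\label{eq:tight}
\lambda(y,p)=i\qquad\text{and}\qquad\rho(y,q)=k-i-1.
\end{equation}
The inequalities $\ge$ follow by deleting one member from a left piece at $(y,i+1)$ and one from a right piece at $(y,i)$.
If either were strict, then Lemma~\ref{lem:piece} and its mirror image, applied with $E'$ and $E$, would give two pieces whose union lies in $Q_{p-1,q+1}$.

Let $(x,j)$ be the crossing of $\K_{p,q}$ with $p\in v_x$ and $x$ largest, and put $v=v_x$.
Let $P$ be the right piece of a member of $\K_{p,q}$ with the gap $(x,j)$.
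Let $P'$ be the left piece of a member with the gap $(x,j+1)$.
By \eqref{eq:tight} and the mirror image of Lemma~\ref{lem:enter}, we have $P'\sev A+v$, using only $v$ and intervals left of $x$.
Here $A$ is a left piece at $(x,j)$ that has no full point $\ge l_v$ and is left-packed at $l_v$.
In particular $A\cup P\in\K_{l_v-1,q}$, and $l_v-1<p$.

Let $u\in P$ have the least left end.
By \eqref{eq:tight}, the point $q$ is full in $P$, so $l_u\le q$.
The set $P'\cup(P-u)$ lies in $\K_{p,q}$.
Hence $(y,j)$ is a crossing of $\K_{p,q}$ for all cuts $y$ with $x\le y<l_u$.
For $y>x$ we have $l_{v_y}>p$ by the choice of $x$.
So $A+v_y$ is colorable for all these cuts, and Claim~\ref{cl:carry} gives
\[
A\cup P\ \sev\ (A\cup B)+v\ \sev\ P'\cup B.
\]
In case (ii), the last set is in $\K_{p,q'+1}$.
In case (i), it is in $\K_{p,q}$.
Then Lemma~\ref{lem:piece} gives a right piece $T$ at $(x,j+1)$ that has no full point $\le q$ and is right-packed at $q$.
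Claim~\ref{cl:adv}, applied to $P'\cup B$ and $P'\cup T$ with $s=x$, finishes the proof.
\end{proof}

This completes the proof of Proposition~\ref{prop:sweep}.

\subsection{The characterization of reachability}\label{ss:grow}

Call $(f,g)$ \emph{witnessed} if every pair $(x,j)$ with $k-g(x)\le j<f(x)$ has a witness in $Q(f,g)$.
Every crossing satisfies these inequalities.
So Lemma~\ref{lem:wit}(a) and Proposition~\ref{prop:sweep} give $L(f)\sev M(g)$ for every witnessed pair.

The next lemma allows us to enlarge the bounds.
The set $X$ in it need not be reachable from $M(g)$.

\begin{lemma}\label{lem:link}
Let $(f,g)$ be witnessed, and let $X^*=X-a+b$ arise by a slide from $X\in Q(f,g)$.
Put $f^*=\max(f,\beta_{X^*})$ and $g^*=\max(g,\gamma_{X^*})$.
Then $(f^*,g^*)$ is witnessed, and $M(g)\sev M(g^*)$.
\end{lemma}
\begin{proof}
Call a cut $x$ \emph{new} if $f^*(x)>f(x)$.
For a new cut we have $l_b<x<l_a$, so $b$ covers $x$.
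We also have $\beta_{X^*}(x)=f^*(x)=f(x)+1$, and $\gamma_{X^*}(z)=\gamma_X(z)\le g(z)$ for all $z\le x$.
In particular, $X^*$ is a witness for $(x,f(x))$ in $Q(f^*,g^*)$.
By the mirror argument, $X^*$ is also a witness for the pairs added by enlarging $g$.
So $(f^*,g^*)$ is witnessed, and $L(f^*)\sev M(g^*)$.

It remains to show that $M(g)\sev L(f^*)$.
We apply Proposition~\ref{prop:sweep} to the bounds $(f^*,g)$.
Crossings $(x,j)$ with $j<f(x)$ have witnesses.
For the others, $x$ is new and $j=f(x)$, and Lemma~\ref{lem:wit}(b) applies to $X^*$ by the following claim.

\begin{claim}\label{cl:new}
For every new cut $x$, the interval $b$ is right-accessible for $(x,k-f(x)-1)$ with respect to $g$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:new}]
We use induction on $x$ from right to left.
Put $j=f(x)$ and $m=k-j-1$.
Let $x<q\le r_b$, $\rho(x,q)\le m$, and $P\in\PP(x,m,q)$.
The set $B=X^*\cap V_x$ has $m$ members, satisfies $\gamma_B\le g$, and has no full point $\le r_b$.

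Consider the \emph{subinstance} with intervals $V_x+b$, with $m+1$ tokens, and with bounds $(\varphi,\min(g,m+1))$.
Here $\varphi(z)=f^*(z)-j$ for $z\ge x$, and $\varphi(z)=1$ for $z<x$.
Note that $\beta_{B+b}\le\varphi$.
Below, $Q$, $\K$, and $L$ refer to the subinstance.

\emph{Reaching the region.}
Form the right-greedy colorable subset of $V_x$ with $\gamma\le g$ and no full point $<q$.
Let $T$ consist of its $m+1$ members that start last.
Dominance over $B$ gives $\beta_T\le\beta_{B+b}\le\varphi$, so $T\in\K_{0,q}$.
Steps between members of $\PP(x,m,q)$ stay in that family, and none is a jump, by Lemma~\ref{lem:count}.
Hence $P\sev T$.

\emph{Finding bridges.}
We verify the hypothesis of Proposition~\ref{prop:sweep} for the subinstance with $q_0=q$.
Let $(y,i)$ be a crossing with a right piece $D$ that has no full point $<q$.
Then $y>x$ and $k-g(y)\le i+j<f^*(y)$.
If $i+j\ge f(y)$, then $y$ is new and $\beta_{B+b}(y)=i+1$.
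By induction, Lemma~\ref{lem:wit}(b) applies to $B+b$.

Otherwise, $(y,i+j)$ has a witness $Z\in Q(f,g)$.
Let $Z'$ consist of the $m+1$ members of $Z$ that start last.
Since $\beta_Z(x)\le j$, we have $Z'\subseteq V_x$.
Also $Z'\in Q$ and $\beta_{Z'}(y)>i$.
Suppose that $\alpha_{Z'}(y)>i$.
As $\alpha_Z(y)\le i+j$, some member of $Z\setminus Z'$ ends after $y$.
This interval contains all members of $Z'$ left of $y$, so they form a set with no full point.
This contradicts Lemma~\ref{lem:count}.
Hence $Z'$ is a witness for $(y,i)$, and Lemma~\ref{lem:wit}(a) applies.

\emph{Entering $b$.}
Let $p$ be least with $Q_{p,r_b+1}\ne\emptyset$, so that $p\le r_b$.
By Lemma~\ref{lem:exist}, some $W\in\K_{p,r_b+1}$ is right-packed at $r_b$.
Proposition~\ref{prop:sweep} gives $T\sev W$.
If $b\in W$, we are done, so assume that $b\notin W$.

We show that $B+b$ is left-packed at $p$.
If not, make it so by steps toward $L$.
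The first step removes $b$.
So in the resulting set, all members ending at or after $p$ belong to $B$.
This set is colorable, satisfies $\beta\le\varphi$, and has no full point in $[p,r_b]$.
Its function $\gamma$ equals $\gamma_L$ left of $p$, and is at most $\gamma_B$ right of $p$.
Thus it belongs to $Q_{p-1,r_b+1}$, contradicting the choice of $p$.

Consequently, the members of $W$ ending before $p$ belong to $B$, and form a set with no full point.
Since $\rho(x,q)\le m$, the set $W$ has a full point $\le q$.
By Lemma~\ref{lem:one}, a member of $W$ slides to $b$, and the result is still right-packed at $r_b$.
\end{proof}

This completes the proof of Lemma~\ref{lem:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Starting from $S$, slide a token to an unoccupied interval contained in its current one, as long as this is possible.
After $O(n^2)$ slides we obtain a set $S_0$.
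Put $(f,g)=(\beta_{S_0},\gamma_{S_0})$.
This pair is witnessed, with $S_0$ as every witness.

We have $S_0=M(g)$.
Otherwise, a mirrored step toward $M(g)$ would replace some $u$ by some $w\notin S_0$ with $l_u<l_w$, while preserving $\gamma\le\gamma_{S_0}$.
This forces $r_w<r_u$, so $w\subset u$, a contradiction.

While $(f,g)$ is not closed, choose a slide leaving its region and replace $(f,g)$ by $(f^*,g^*)$ as in Lemma~\ref{lem:link}.
There are $O(kn)$ rounds, and $S\sev M(g)$ holds after each of them.
If the region of a closed pair contains $S$, then it contains $S_0$ and, inductively, each set $X^*$ used.
So that pair is pointwise at least $(f,g)$ throughout.
The final pair is closed, and its region contains $S_0$ and hence $S$.
It is therefore the required least pair $(f_S,g_S)$.

If $S\sev S'$, then a closed region contains both sets or neither, so their pairs coincide.
Conversely, if the pairs coincide, then $S\sev M(g_S)=M(g_{S'})\sev S'$.
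\end{proof}

\subsection{Running time and length of the sequence}\label{ss:alg}

\begin{lemma}\label{lem:test}
Given $(f,g)$, one can find a slide leaving $Q(f,g)$, or decide that there is none, in polynomial time.
\end{lemma}
\begin{proof}
By symmetry, we look only for a slide violating $\beta\le f$.
Try all intersecting intervals $a,b$ and all cuts $x$ with $l_b<x<l_a$.
We seek a $(k-1)$-set $R\subseteq V\setminus\{a,b\}$ with $\beta_R(x)=f(x)$ such that $R+a\in Q(f,g)$ and $R+b$ is colorable.
The last two conditions are upper bounds on the loads of $R$, on $\beta_R$, and on $\gamma_R$.

Suppose that $R$ exists, and let $R^-$ be its $f(x)$ members starting before $x$.
Form the left-greedy set, for the bounds on the loads and on $\beta_R$, among the intervals other than $a,b$ that start before $x$.
Apply steps to $R^-$ toward this set.
Each step replaces an interval starting before $x$ by another such interval that ends earlier.
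So it increases neither $\gamma_R$ nor any load right of $x$, and it does not change $\beta_R$ at cuts $\ge x$.
Left of $x$, the bounds on the loads and on $\beta_R$ hold by Lemma~\ref{lem:step}.
Hence we may assume that $R^-$ consists of the first $f(x)$ members of the greedy set.

With $R^-$ fixed, we may likewise assume that $R\setminus R^-$ is an initial part of the left-greedy subset of $V_x-a$ for the remaining capacities.
So there is only one candidate $R$ to test for each triple $(a,b,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:test}, the procedure in the proof of Theorem~\ref{thm:char} computes $(f_S,g_S)$ and $(f_{S'},g_{S'})$ in polynomial time.
Comparing them decides the instance.

For the length, first consider Proposition~\ref{prop:sweep}.
The induction in Claim~\ref{cl:adv} has $O(n^2)$ rounds.
Each round uses $O(n)$ slides and at most one appeal to accessibility.
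That claim and its mirror image are used $O(n)$ times for each of the $O(n)$ maximal windows.
So the resulting sequence consists of polynomially many slides and polynomially many appeals to accessibility.

An appeal justified by Lemma~\ref{lem:access} costs $O(n)$ slides.
Now consider an appeal to Claim~\ref{cl:new} at a cut $x$.
Its sequence may itself contain appeals to that claim at cuts $y>x$.
Each of those begins or ends at a set that contains $b$ and is right-packed at $r_b$.
We may stop at the first such set, so at most one of them is used.
The cost at $x$ is therefore at most a fixed polynomial plus the largest cost at a cut $y>x$, and hence is polynomial.
Thus each of the $O(kn)$ applications of Lemma~\ref{lem:link} contributes polynomially many slides.
None of these estimates depends on $c$.
\end{proof}

\section{Shortest reconfiguration in split graphs}

\begin{theorem}\label{thm:split}
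For every fixed $c$, the distance between two $c$-colorable sets of a split graph under $\TAR(k)$ or $\TJ$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:tj}, it suffices to treat $\TAR(k)$.
Let the graph have $N$ vertices, partitioned into a clique $K$ and an independent set $I$, and let $S\ne S'$ be colorable sets of size at least $k$.
Call a set \emph{light} if it has at most $c-1$ vertices in $K$.
The light sets are colorable, and they are the independent sets of a partition matroid of rank $r=|I|+\min(c-1,|K|)$.

If $k\ge r$, every colorable set of size at least $k$ misses at most one vertex of $I$.
There are $O(N^{c+1})$ such sets, and breadth-first search applies.

Let $k<r$.
If $S$ or $S'$ is a maximal colorable set of size $k$, it admits no move and the distance is infinite.
Otherwise, each reaches a light set of size greater than $k$ in at most three moves.
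First add a vertex if the size is $k$.
Then delete a vertex of $K$ if the set is not light.
Finally, add a vertex in the matroid if the size is $k$ again.

Two light sets $U,U'$ of size greater than $k$ are at distance $|U\triangle U'|$.
Indeed, if their sizes differ, augment the smaller from the larger.
If their sizes are equal, delete a member of $U\setminus U'$ and then augment from $U'$.
Hence the distance between $S$ and $S'$ is at most $|S\triangle S'|+12$.
It follows that a shortest sequence uses at most six vertices outside $S\cup S'$.

Try all sets $K'$ consisting of $(S\cup S')\cap K$ and at most six further vertices of $K$, and work in the graph induced by $K'\cup I$.
We have $|K'|\le2c+6$.
Group the vertices of $I$ by their neighborhoods in $K'$ and their membership in $S$ and $S'$.
There are at most $2^{2c+8}$ groups.
Permutations within the groups are automorphisms that fix $S$ and $S'$.
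So it suffices to run breadth-first search on states that record a subset of $K'$ and the number of chosen vertices in each group.
For fixed $c$ there are polynomially many states.
\end{proof}

\section{Concluding remarks}

Together with~\cite{BKL}, these results answer the questions listed at the end of~\cite{IO}.

We have not optimized the polynomials in Theorem~\ref{thm:main}, and the theorem says nothing about finding shortest sliding sequences.
For $c=1$, sequences of length $O(k|V|^2)$ always suffice~\cite{BFHM}.
Does the same bound hold for every $c$?
Our proof relies on the linear order of the intervals, and it would also be interesting to know whether sliding remains tractable on strongly chordal graphs.

\end{document}
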